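\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\hO{\hat{O}}
\def\hE{\hat{E}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}

\begin{document}

\title{Cancelling Valiente Kroon's obstructions with few point masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grant and Tod related Valiente Kroon's obstructions to smoothness at infinity to multipole moments, and suggested that about $n^2/3$ point masses are needed to cancel the first $n$ of them. We show that $n^2/6+O(n)$ suffice, and that this is optimal among regular solutions with a fixed finite symmetry group. We also give lower bounds which assume no symmetry.
\end{abstract}

\section{Introduction}
In \cite{vk1} Valiente Kroon solved the first few of Friedrich's transport equations at spatial infinity \cite{f1} for time-symmetric, conformally-flat vacuum data. He met logarithms from the fifth order on, with coefficients $G^{(5)},G^{(6)},\ldots$, and later showed that only Schwarzschild data avoid them all \cite{vk2}. The standard examples are those of Brill and Lindquist \cite{bl}, with 3-metric $V^4\delta_{ij}$ and
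\[V=1+\frac12\sum_{\alpha=1}^N\frac{m_\alpha}{|{\bf r}-{\bf a}_\alpha|}.\]
Throughout, the masses are positive and the points distinct, so the data are Schwarzschild exactly when $N=1$.

Grant and Tod \cite{gt} built trace-free tensors $\hE^{(n)}$ from the multipole moments of $V$ and made two conjectures. The first is that $G^{(k)}$ is proportional to $\hE^{(k-4)}$. The second is a finite form of rigidity: there is a number $N_n$ such that
\be\label{van}\hE^{(1)}=\cdots=\hE^{(n)}=0\ee
forces Schwarzschild whenever $N\leq N_n$. We take $N_n$ to be the largest such number. By counting equations, they suggested that $3N_n$ is the greatest multiple of 3 below $n^2+4n+7$.

We shall see that the first conjecture holds for the leading obstruction, essentially by \cite{vk2}, and that it cannot hold without this restriction. Our main result is that the suggested value of $N_n$ is asymptotically too large by a factor of at least two. Below, `regular' means that the equations which remain after imposing a symmetry have independent differentials.
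\begin{itemize}
\item[(A)] There is a constant $C$ such that, for every $n\geq1$, (\ref{van}) has a non-Schwarzschild solution with $N\leq n^2/6+Cn$. All but at most $Cn$ of its masses are coplanar, and it is regular for a fixed symmetry group of order four.
\item[(B)] For each finite group $\cG\subset O(3)$ there is a constant $C_\cG$ such that every $\cG$-regular solution of (\ref{van}) has $N\geq n^2/6-C_\cG n$.
\item[(C)] Every non-Schwarzschild solution of (\ref{van}) has $N\geq n+3$, and has at least $n/2$ masses off any given plane. A mass farthest from the centre of mass carries at most a fraction $1/\lfloor(n+3)^2/4\rfloor$ of the total. Also $N_2=5$.
\end{itemize}
By (B) and (C), the coefficient $1/6$ in (A) is optimal for regular solutions, and the number of masses off the plane has the optimal order. For unrestricted configurations we obtain only $n+2\leq N_n<n^2/6+Cn$, and we have not determined the order of $N_n$.

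The closest earlier work is on cubature, since a positive cubature formula of degree $L=n+1$ on a sphere solves (\ref{van}). Gauss product formulas have about $L^2/2$ nodes, and McLaren's count \cite{mc} suggests $L^2/3$. The bound of Delsarte, Goethals and Seidel \cite{dgs} shows that fewer than $\lfloor(L+2)^2/4\rfloor$ is impossible, so (A) goes below anything attainable on a sphere. We borrow from this subject the reduction to invariant polynomials \cite{sob}, the use of orbits at several radii (see e.g. \cite{baj}) and the notion of regularity (see e.g. \cite{gor}).

The plan is as follows. In Section 2 we restate (\ref{van}) in terms of harmonic polynomials, and in Section 3 we relate it to the obstructions. Section 4 contains the proof of (A), and Section 5 the proofs of (B) and (C).

\section{Multipole moments of point masses}
Write $\mu(f)=\sum m_\alpha f({\bf a}_\alpha)$ and $M=\mu(1)$, and let $\cH_\ell$ be the space of homogeneous harmonic polynomials of degree $\ell$. As in \cite{gt}, put $O^{(\ell)}=\sum m_\alpha{\bf a}_\alpha^{\otimes\ell}$ and
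\[E^{(n)}=M^nO^{(n+1)}-(O^{(1)})^{\otimes(n+1)},\]
and let a hat denote the trace-free part. It is shown in \cite{gt} that $\hE^{(n)}$ is independent of the origin once the earlier $\hE^{(j)}$ vanish. We may therefore put the origin at the centre of mass, where $\hE^{(n)}=M^n\hO^{(n+1)}$. Then (\ref{van}) becomes
\be\label{bal}\mu(h)=0\quad\mbox{for all }h\in\cH_\ell,\quad 1\leq\ell\leq L:=n+1.\ee

Suppose that the configuration is invariant under a finite group $\cG\subset O(3)$. Averaging over $\cG$ shows that only invariant $h$ need be considered. A \emph{symmetric variation} changes the mass and position of one point in each orbit, keeping it fixed by its stabiliser, and moves the rest of the orbit accordingly. Choose a basis of invariant harmonic polynomials for some set of degrees. We call the configuration \emph{$\cG$-regular} in these degrees if the corresponding numbers $\mu(h)$ vanish and have linearly independent differentials with respect to symmetric variations. In (A) and (B) the degrees are $1,\ldots,L$.

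A small example shows what is gained by leaving the sphere. Put mass 2 at the six points $(\pm\sqrt{13},0,0)$ and their permutations, and mass 169 at the twelve points $(\pm1,\pm1,0)$ and their permutations. In degrees 1 to 7 the full octahedral group has just two invariant harmonics, of degrees 4 and 6. The Legendre polynomials $P_4(\cos\theta)$ and $P_6(\cos\theta)$ sum to $7/2$ and $3/4$ over the first orbit, and to $-7/4$ and $-39/16$ over the second. Since
\[2\cdot13^2\cdot\tfrac72=169\cdot2^2\cdot\tfrac74,\qquad 2\cdot13^3\cdot\tfrac34=169\cdot2^3\cdot\tfrac{39}{16},\]
(\ref{bal}) holds with $L=7$. Thus $N_6\leq17$, where the count in \cite{gt} gives 22.

\section{The leading obstruction}
The transport equations determine the Taylor coefficients $\phi^{(p)}$ of the rescaled Weyl spinor at the cylinder at spatial infinity. Valiente Kroon \cite[Theorem 2]{vk2} proved the following, using computer algebra:
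\begin{itemize}
\item if $M>0$, $\ell\geq2$ and $\hO^{(1)}=\cdots=\hO^{(\ell-1)}=0$, then the solutions are free of logarithms at orders $p\leq\ell+2$, and are so at order $\ell+3$ if and only if $\hO^{(\ell)}=0$.
\end{itemize}
Thus (\ref{van}) says exactly that, in the centre-of-mass frame, there are no logarithms up to order $n+4$. This is a statement about the expansion at spatial infinity, and we use it only to interpret (A)--(C).

Proportionality follows by dimensional analysis. The Taylor coefficients of the data are polynomials in the multipoles. At each order $p\geq1$ the transport equations are linear, with coefficients independent of the data and sources polynomial in quantities already found. So $\phi^{(p)}$ is a polynomial in the multipoles and is equivariant under rotations. By scaling it has length dimension $p+1$, while $\hO^{(j)}$ has dimension $j+1$.

Take $\ell\geq3$ in the statement above; the case $\ell=2$ is computed in \cite{vk1}. As $2(\ell+1)>\ell+4$, no term of $\phi^{(\ell+3)}$ contains two multipoles other than $M$. Its part of angular momentum $\ell$ is therefore $M^3$ times a linear function of $\hO^{(\ell)}$. The other parts are unchanged on setting $\hO^{(\ell)}=0$, and so contain no logarithms. By Schur's lemma, in the centre-of-mass frame,
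\begin{itemize}
\item if the earlier obstructions vanish, the logarithms at order $k$ have coefficient $c_kM^{7-k}\hE^{(k-4)}$, with $c_k\neq0$ independent of the data.
\end{itemize}
The hypothesis cannot be dropped. Take $V=1+M/2r+{\bf d}\cdot{\bf r}/2r^3$ near infinity, with ${\bf d}\neq0$, so that every $\hE^{(n)}$ is non-zero. A term of angular momentum $k-3$ needs at least $k-3$ factors of ${\bf d}$, and so has dimension at least $2k-6$. For $k\geq8$ this exceeds $k+1$. The sector of $\phi^{(k)}$ which should contain $\hE^{(k-4)}$ is then absent altogether.

\section{Cancelling the obstructions}
Put $w=x+iy$, and let $\Gamma$ be the group generated by $z\mapsto-z$ and $w\mapsto-w$. In this section `regular' means $\Gamma$-regular. We shall cancel three even degrees at a time, with a shell of masses lying almost entirely in the plane $z=0$, and then nest the shells.

A harmonic polynomial even in $z$ is recovered from its restriction $f$ to $z=0$ as $\sum_l(-4z^2\partial_w\partial_{\bar w})^lf/(2l)!$. Hence there are no invariant harmonics of odd degree. Those of degree $2K$ have the complex basis $H_{K,j}$, $|j|\leq K$, restricting to $w^{K+j}\bar w^{K-j}$. We have $H_{K,-j}=\overline{H_{K,j}}$ and, for $j\geq0$,
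\be\label{H}
H_{K,j}=(-4z^2)^{K-j}(K+j)!\,(K-j)!\;w^{2j}\sum_{l=0}^{K-j}\frac{(-|w|^2/4z^2)^l}{(2K-2j-2l)!\;l!\;(2j+l)!}.
\ee
The main step is the following claim:
\begin{itemize}
\item there are integers $k_0$ and $q$ such that, for each $k\geq k_0$, some configuration is regular in degrees $2k$, $2k+2$, $2k+4$ and consists of $4k+12$ masses in the plane $z=0$, none at the origin, and $12q$ masses off it.
\end{itemize}

\paragraph{The masses in the plane.}
Set $s=k+3$. Let $v=(\xi_a,\eta_a,\psi_a)_{a=1,2}$ be six real functions on $\mathbb{Z}_s$. For $a=1,2$ and $p\in\mathbb{Z}_s$, place equal masses at the two points of the plane with
\[w^2=a\exp\Big(\eta_a(p)+\frac{i}{s}\big(2\pi p+(a-1)\pi+\psi_a(p)\big)\Big),\]
the pair having total mass $s^{-1}|w|^{-2k}e^{\xi_a(p)}$. At $v=0$ these are two staggered regular polygons. If all six functions are at most $1/10$ in modulus, the $4s$ points are distinct.

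Write $\hat f(j)=s^{-1}\sum_pe^{2\pi ijp/s}f(p)$. For $\nu=0,1,2$, these masses contribute to $\mu(H_{k+\nu,j})$ the amount
\be\label{F}
F_{\nu,j}(v)=\sum_{a=1}^2a^\nu e^{i\pi(a-1)j/s}\,\Big[\exp\big(\xi_a+\nu\eta_a+i(j/s)\psi_a\big)\Big]^{\wedge}(j).
\ee
We use (\ref{F}) to define $F_{\nu,j}$ for all $|j|<s$, which adds a few harmless extra components. The array $F$ is \emph{real}, in the sense that $F_{\nu,-j}=\overline{F_{\nu,j}}$, and
\[F_{\nu,j}(0)=(1+2^\nu)\delta_{j0}.\]
Give arrays the $\ell^1$ norm. Give functions on $\mathbb{Z}_s$ the norm $\sum_{j\bmod s}|\hat f(j)|$, which is submultiplicative and dominates the maximum. Let $\|v\|$ be the sum of the six norms. We show that
\begin{itemize}
\item there is a $\delta>0$, independent of $k$, such that for every real array $c$ with $\|c\|\leq\delta$ the equation $F(v)=F(0)+c$ has a real solution with $\|v\|\leq1/10$ at which $DF$ is onto.
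\end{itemize}

First expand $\exp(i(j/s)\psi_a)$ in (\ref{F}) as a power series. We have $|j/s|\leq1$, and each residue modulo $s$ occurs at most twice among the $j$. Therefore $\|F(v)\|\leq20e^{2\|v\|}$, even for complex $v$. Cauchy's estimates give $\|D^2F\|\leq C_1$ on the unit ball, with $C_1$ independent of $k$.

Next consider the complexified derivative at $v=0$, which splits according to the residue of $j$. For $0<j<s$ put $\omega_a=e^{i\pi(a-1)j/s}$ and
\[X_a=\omega_a\big(\hat\xi_a(j)+i(j/s)\hat\psi_a(j)\big),\qquad Y_a=\omega_a\hat\eta_a(j),\qquad Z_a=i\omega_a\hat\psi_a(j).\]
This change of variables and its inverse are uniformly bounded. The components $(\nu,j)$ and $(\nu,j-s)$ of $DF(0)v$ are respectively
\be\label{lin}
\sum_aa^\nu(X_a+\nu Y_a),\qquad\sum_a(-1)^{a-1}a^\nu(X_a+\nu Y_a-Z_a).
\ee
These are six linear forms in six variables, and they do not depend on $j$ or $k$. Suppose that they satisfy a linear relation with coefficients $f_\nu$ and $g_\nu$, and put $f(t)=\sum f_\nu t^\nu$, $g(t)=\sum g_\nu t^\nu$. The coefficients of $Z_a$ and $X_a$ show that $f$ and $g$ vanish at $t=1,2$, so both are multiples of $(t-1)(t-2)$. The coefficients of $Y_a$ give $(f+g)'(1)=0$ and $(f-g)'(2)=0$, whence $f=g=0$. So the forms (\ref{lin}) are independent.

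For $j=0$ there are just the three forms $\sum_aa^\nu(\hat\xi_a(0)+\nu\hat\eta_a(0))$. They are independent because a non-zero quadratic cannot have two double roots. Thus $DF(0)$ has a right inverse of norm at most $C_2$, independent of $k$. Taking real parts gives a right inverse $R$, with the same bound, from real arrays to real $v$.

Now choose $\delta$ with $2C_2\delta\leq1/10$ and $2C_1C_2^2\delta\leq1/2$. On the ball $\|u\|\leq2\delta$ of real arrays, the map
\[u\mapsto u-F(Ru)+F(0)+c\]
has derivative $I-DF(Ru)R$, of norm at most $1/2$. It sends $0$ to $c$, so it is a contraction of the ball into itself. Its fixed point gives the solution $v=Ru$. There $DF(v)R$ is invertible, so $DF(v)$ is onto, as required.

\paragraph{The masses off the plane.}
We need a bounded number of further masses whose moments are within $\delta$ of $-F(0)$. We place them on small rings round the $z$-axis. Put $\gamma_K=4^K(K!)^2/(2K)!$, and note that $\gamma_{K+1}/\gamma_K\to1$. For $b=1,2,3$ take $2q$ equally spaced points on the circle
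\[z=\sqrt b,\qquad|w|=\lambda_b\sqrt b/k,\]
together with their reflections in the plane. Share a total mass $\beta_b/(\gamma_kb^k)$ equally among these $4q$ points. Here $\lambda_b\in\{1,2\}$ and $\beta_b>0$ are to be chosen.

By (\ref{H}),
\[H_{K,0}=\gamma_K(-z^2)^K\sum_{l=0}^K\frac{(2K)!}{(2K-2l)!}\,\frac{(-|w|^2/4z^2)^l}{(l!)^2}.\]
On the $b$-th rings, with $K=k+\nu$, the sum tends to the Bessel function value $J_0(2\lambda_b)$ as $k\to\infty$, by dominated convergence. These rings therefore contribute to $\mu(H_{k+\nu,0})$ the amount
\[\beta_b\,(-1)^k(-b)^\nu\big(J_0(2\lambda_b)+o(1)\big),\]
which does not depend on $q$.

Now $J_0(2)>0>J_0(4)$, so we can choose the $\lambda_b$ to give $(-1)^kJ_0(2\lambda_b)$ the signs $-,+,-$ for $b=1,2,3$. We also have
\[-16(-1)^\nu+23(-2)^\nu-9(-3)^\nu=-(1+2^\nu),\qquad\nu=0,1,2.\]
Require the rings to contribute exactly $-(1+2^\nu)$ to $\mu(H_{k+\nu,0})$. This is a linear system for the three $\beta_b$. Along either parity of $k$ it tends to a non-singular Vandermonde system with a positive solution. So there is a $k_0\geq4$ such that, for $k\geq k_0$, the $\beta_b$ exist, are positive, and are bounded independently of $k$ and $q$.

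To estimate the moments with $j\neq0$, use in (\ref{H}) the inequalities
\[\frac{(2K-2j)!}{(2K-2j-2l)!}\leq(2K)^{2l},\qquad(2j+l)!\geq(2j)!\,l!,\]
\[\frac{(K+j)!}{K!}\leq(2K)^j,\qquad\frac{(K-j)!\,(2K)!}{K!\,(2K-2j)!}=\prod_{l=K-j+1}^K2(2l-1)\leq(4K)^j.\]
With $t=K|w|/|z|$ and $\sum t^{2l}/(l!)^2\leq e^{2t}$, they give
\[|H_{K,j}|\leq\gamma_K\,z^{2K}e^{2t}\,\frac{(2t^2)^j}{(2j)!}.\]
On the rings $t\leq3$. By rotational symmetry the rings contribute nothing to $\mu(H_{K,j})$ unless $q$ divides $j$.

Let $c_{\nu,j}$ be minus the contribution of the rings to $\mu(H_{k+\nu,j})$ for $0<|j|\leq k+\nu$, and zero for all other $j$. Then $c$ is a real array and
\[\|c\|\leq C_3\sum_{j\geq q}\frac{18^j}{(2j)!},\]
with $C_3$ independent of $k$ and $q$. Fix $q$ so that the right-hand side is at most $\delta$, and solve $F(v)=F(0)+c$. The masses in the plane then cancel all the moments of the rings in degrees $2k$, $2k+2$ and $2k+4$. The resulting shell is regular because $DF(v)$ is onto. This proves the claim.

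\paragraph{Nesting the shells.}
Suppose that $\mu$ is regular in all positive degrees up to $2k-2$, and let $\mu'$ be the shell just constructed. Divide the position vectors of $\mu'$ by $\epsilon>0$, multiply its masses by $\epsilon^{2k-1}$, and add it to $\mu$. For invariant $h\in\cH_\ell$, the equations for the combined configuration can be written
\[\mu(h)+\epsilon^{2k-1-\ell}\mu'(h)=0\qquad(\ell=2,4,\ldots,2k-2),\]
\[\mu'(h)+\epsilon^{\ell-2k+1}\mu(h)=0\qquad(\ell=2k,\,2k+2,\,2k+4).\]
Every power of $\epsilon$ here is positive. At $\epsilon=0$ the equations decouple and are satisfied, and their derivative with respect to symmetric variations of $\mu$ and $\mu'$ is onto.

By the implicit function theorem there is, for small $\epsilon>0$, a nearby solution at which the derivative is still onto. Its masses are positive and its points distinct. Points of the plane $z=0$ remain in it, since the variations are symmetric. The combined configuration is thus regular in all positive degrees up to $2k+4$.

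To start the induction put $L_0=2k_0-2$. Take the Gauss product formula on the unit sphere with $L_0+1$ latitudes and $2L_0+2$ equally spaced longitudes, and use its weights as masses. It is $\Gamma$-invariant and exact to degree $2L_0+1$. If $h$ is harmonic of degree at most $L_0$, the formula integrates both $h$ and $h^2$ exactly. So it satisfies (\ref{bal}) up to degree $L_0$, and no non-zero such $h$ vanishes at all its nodes. Variations of the masses alone therefore make it regular.

Finally add the shells $k=k_0,\,k_0+3,\,k_0+6,\ldots$ for as long as $2k\leq L$. The result is regular in degrees $1,\ldots,L$, and has
\[N=O(1)+\sum_k(4k+12+12q)=\frac{L^2}{6}+O(L)\]
masses, of which $O(L)$ lie off the plane. This proves (A).

\section{Rigidity}
We first prove (B). Here implied constants may depend on $\cG$. The character of a rotation through an angle $\theta\neq0$ on $\cH_\ell$ is $\sin((\ell+\frac12)\theta)/\sin\frac12\theta$, which is bounded in $\ell$. Composing with $-I$ multiplies a character by $(-1)^\ell$. So for every element other than the identity, including $-I$, the characters for $\ell\leq L$ sum to $O(L)$. The number of invariant equations in (\ref{bal}) is therefore $L^2/|\cG|+O(L)$.

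Masses on one of the finitely many rotation axes of $\cG$ stay on that axis under symmetric variations, and they see only the restriction of $h$ to it. Together with any mass at the origin, they contribute $O(L)$ to the rank of the derivative. Every other mass has a stabiliser which is trivial or generated by one reflection. Its orbit has either $|\cG|$ points and four parameters, or $|\cG|/2$ points and three. The rank is thus at most $6N/|\cG|+O(L)$, and regularity gives $N\geq L^2/6-O(L)$. This proves (B).

For (C), suppose that (\ref{bal}) holds with $L=n+1\geq2$ and $N>1$.

\begin{itemize}
\item \emph{There are at least $n+3$ masses.} Choose the $z$-axis through a mass not at the origin. Since $\mu(2z^2-|w|^2)=0$, some mass has $w\neq0$. Let $w_1,\ldots,w_J$ be the distinct non-zero values of $w$ on the configuration, carrying total masses $M_1,\ldots,M_J>0$. As $w^\ell$ is harmonic, $\sum M_jw_j^\ell=0$ for $1\leq\ell\leq L$. The Vandermonde determinant forces $J\geq L+1$. Counting the mass on the axis, $N\geq L+2$.

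\item \emph{At least $n/2$ masses lie off any plane.} Let the plane be $z=z_0$, and suppose that $J<n/2$ masses lie off it. Put $\zeta=x+i(z-z_0)$ and
\[f=\prod(\zeta-\zeta_\alpha)(\zeta-\bar\zeta_\alpha),\]
where $\zeta_\alpha$ runs over the values of $\zeta$ at these $J$ masses and at the origin. Then $f$ is harmonic, has degree $2J+2\leq L$ and vanishes at the origin, so $\mu(f)=0$. It also vanishes at the $J$ masses. On the plane it equals $\prod|x-\zeta_\alpha|^2$, which is positive unless $z_0=x=0$. Repeating the argument with $y$ in place of $x$, we see that a mass in the plane can only be at the origin. So $N\leq J+1<n+3$, a contradiction.

\item \emph{An outermost mass $m_1$ satisfies $M/m_1\geq\lfloor(L+2)^2/4\rfloor$.} This is the argument of \cite{dgs} combined with the maximum principle. Scale and rotate so that ${\bf a}_1=(0,0,1)$. If $f=\sum_{\ell\leq L}f_\ell P_\ell$ is non-negative on $[-1,1]$, then $h=\sum f_\ell r^\ell P_\ell(\cos\theta)$ is non-negative on the unit ball. Hence $m_1f(1)\leq\mu(h)=Mf_0$. For $L=2d$ and $L=2d+1$ take respectively
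\[f(t)=\Big(\sum_{\ell=0}^d(2\ell+1)P_\ell(t)\Big)^2,\qquad f(t)=(1+t)\Big(\sum_{\substack{0\leq\ell\leq d\\ d-\ell\ \mathrm{even}}}(2\ell+1)P_\ell(t)\Big)^2.\]
By orthogonality $f(1)/f_0$ is $(d+1)^2$ in the first case and $(d+1)(d+2)$ in the second, as required.

\item \emph{$N_2=5$.} Equal masses at the vertices of a regular octahedron satisfy (\ref{bal}) with $L=3$, so $N_2\leq5$. Suppose that there is such a configuration with $1<N\leq5$. After rescaling, (\ref{bal}) gives
\[M=1,\quad\mu(x_i)=0,\quad\mu(x_ix_j)=\delta_{ij},\quad\mu(x_ix_jx_k)=v_i\delta_{jk}+v_j\delta_{ik}+v_k\delta_{ij}\]
for some vector ${\bf v}$. For each trace-free symmetric matrix $A$, the function
\[Q_A=({\bf r}-{\bf v})\cdot A({\bf r}-{\bf v})-{\bf v}\cdot A{\bf v}\]
is then orthogonal in $L^2(\mu)$ to the orthonormal functions $1,x_1,x_2,x_3$. As $N\leq5$, all the $Q_A$ are multiples of a single function $u$ on the configuration.

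The masses are not coplanar, so three of the vectors ${\bf b}_\alpha={\bf a}_\alpha-{\bf v}$ are independent, say those with $\alpha=1,2,3$. Choose $\sigma_1,\sigma_2,\sigma_3$, not all zero, with $\sum\sigma_\alpha=\sum\sigma_\alpha u({\bf a}_\alpha)=0$. Then $\sum\sigma_\alpha{\bf b}_\alpha\cdot A{\bf b}_\alpha=0$ for all $A$, so $\sum\sigma_\alpha{\bf b}_\alpha\otimes{\bf b}_\alpha$ is a multiple of the identity. But the $\sigma_\alpha$ take both signs, so this form is indefinite, a contradiction.
\end{itemize}

This completes the proof of (C). In particular $N_n$ exists, and Brill--Lindquist data with $N\geq3$ masses always produce a logarithm by order $N+2$.

If no two masses differ by more than a factor $\Lambda$, the third item gives $N\geq\lfloor(n+3)^2/4\rfloor/\Lambda$. Spherical $L$-designs with $O(L^2)$ points exist \cite{brv}, so for each fixed $\Lambda$ the least $N$ has order exactly $n^2$. Whether a quadratic lower bound holds for arbitrary positive masses remains open.

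\end{document}
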